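\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Higher order Bose-Einstein correlations by means of the exact
many-body Coulomb wave function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulomb corrections to multi-pion Bose-Einstein correlations (BEC) are made with
products of two-body quantities, whose error for an extended source has not been
known. We derive the formula for $n\pi^-$BEC in the quantum optical approach from the
exact $n$-body Schr\"odinger equation. Its dependence on the source is obtained to all
orders in $\alpha$, through third order in the radius $R$. For a chaotic Gaussian
source, the generalized Riverside formula becomes correct to this order when it is
multiplied by a factor ${\cal G}_n$ independent of the source, up to a term
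$-0.036(R/a)^2$ for $n=3$ and a term of order $(R/a)^3$, where $a=387.5$ fm. We reduce
$\ln{\cal G}_n$ to one-dimensional integrals, with an error of order $\alpha^4$. For
equal relative momenta, ${\cal G}_n$ gives an extra suppression of 1.4\% at
$Q_3=20$ MeV and 5\% at $Q_4=30$ MeV. The three-body term of order $\alpha^2$ is also
given for arbitrary $R$.
\end{abstract}

\noindent{\bf Keywords:} Bose-Einstein correlation, Coulomb wave function, many-body\\
{\bf PACS:} 25.75.-q, 25.75.Gz

\section{Introduction}

Data on the BEC of three and four charged pions are now available from the
LHC~\cite{alice,lhcb}. In Pb-Pb collisions they fall below the expectation from
two-pion data. Both coherent emission and many-body Coulomb forces have been suggested
as the cause~\cite{alice}.

In Ref.~\cite{bms}, the $3\pi^-$BEC of a partially coherent core-halo source is written
with products of two-body Coulomb wave functions. The plane wave limit contains a
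spurious factor $3/2$. This is removed in Ref.~\cite{bms2} by the asymptotic wave
function of Refs.~\cite{bbk,alt}, which however does not solve the Schr\"odinger
equation inside the source. Experiments use the generalized Riverside (GRS) formula, a
product of pair corrections~\cite{liu,gang15}. For three protons, numerical
hyperspherical calculations have been made~\cite{ppp}. The closest work to ours is
Ref.~\cite{gang22}, where three pions from a point source are treated by numerical
integration of Feynman diagrams through order $\alpha^2$, and at order $\alpha^3$ for one
momentum. There, the finite size of the source, the higher orders needed at
$Q_3\lesssim50$ MeV, and an analytic treatment are left open. In this paper we address
these three points for any number $n$ of pions.

As in Ref.~\cite{bms}, the pions are non-relativistic in their rest frame and are
emitted at equal times. The source does not depend on the momenta, and the strong
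interaction is neglected. We put
\[
 {\bf r}_{ij}={\bf x}_i-{\bf x}_j,\quad {\bf k}_{ij}=\tfrac12({\bf k}_i-{\bf k}_j),\quad
 Q_n^2=4\sum_{i<j}k_{ij}^2,\quad a=\frac{2}{m\alpha},\quad \eta_{ij}=\frac1{ak_{ij}} .
\]
There are $M=n(n-1)/2$ pairs, and all $k_{ij}$ are taken non-zero. Two pairs $(ij)$,
$(il)$ with a common particle are called a vertex. There are $T=n(n-1)(n-2)/2$ vertices.
Sums over them are written $\sum_v$, with ${\bf r}={\bf r}_{ij}$,
${\bf r}'={\bf r}_{il}$, ${\bf k}={\bf k}_{ij}$, ${\bf k}'={\bf k}_{il}$, and $\theta$
the angle between ${\bf k}$ and ${\bf k}'$.

The configuration $X$ relative to the center of mass has $d=3(n-1)$ components, and
$|X|^2=\sum_{i<j}r_{ij}^2/n$. With $\Delta=\sum_i\nabla_i^2$, the exact wave function
satisfies
\begin{equation}
 \Delta\Psi=(U-Q_n^2/n)\Psi,\qquad U=\frac4a\sum_{i<j}\frac1{r_{ij}} . \label{schr}
\end{equation}
As usual, we take the scattering solution to be continuous and polynomially bounded. The
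approximation of Refs.~\cite{bms2,bbk,alt} is
\begin{equation}
 \Psi^{\rm prod}=e^{i\sum_i{\bf k}_i\cdot{\bf x}_i}\prod_{i<j}
 \Gamma(1+i\eta_{ij})e^{-\pi\eta_{ij}/2}F[-i\eta_{ij},1;i\xi_{ij}],\qquad
 \xi_{ij}=k_{ij}r_{ij}-{\bf k}_{ij}\cdot{\bf r}_{ij}. \label{prod}
\end{equation}
We define the factor ${\cal G}_n$, which depends only on the momenta, by
\begin{equation}
 |\Psi(0)|^2={\cal G}_n\prod_{i<j}\frac{2\pi\eta_{ij}}{e^{2\pi\eta_{ij}}-1}.
 \label{defG}
\end{equation}
The main results are the formula (\ref{main}) for $n\pi^-$BEC, its relation (\ref{grs})
to the GRS formula, and the evaluation (\ref{lnG}) of ${\cal G}_n$.

\section{Quantum optical approach}

Let $\Psi_S$ be the mean of $\Psi$ over the $n!$ permutations of the coordinates. The
current of the core is $j({\bf x})=\sqrt{1-p}\,\delta({\bf x})+j_{ch}({\bf x})$, where
$p$ is the chaoticity parameter. The chaotic part is a complex Gaussian field with
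correlation $p\rho({\bf x})\delta({\bf x}-{\bf y})$. The point-like coherent part is the
choice of Ref.~\cite{bms}.

The amplitude is $\int\Psi_S\prod_ij({\bf x}_i)d^3{\bf x}_i$. In its modulus squared,
$\nu$ chaotic currents can be chosen on each side in $\binom n\nu$ ways and contracted
in $\nu!$ ways. Hence
\begin{equation}
 N_n^{core}=\sum_{\nu=0}^nw_{n\nu}\av{|\Psi_S|^2}_\nu,\qquad
 w_{n\nu}=\binom n\nu^2\nu!\,p^\nu(1-p)^{n-\nu}. \label{qo}
\end{equation}
In $\av{\cdots}_\nu$, $\nu$ points are distributed with $\rho$ and the others are at the
origin. For plane waves this is the usual quantum optical formula~\cite{qo}. Pions from
the infinitely large halo neither exchange nor interact. With the core fraction $f_c$,
\begin{equation}
 \frac{N^{n\pi^-}}{N^{BG}}=C\sum_{B\subset\{1,\dots,n\}}
 f_c^{|B|}(1-f_c)^{n-|B|}N_B^{core}, \label{halo}
\end{equation}
where $N_B^{core}$ is Eq.~(\ref{qo}) for the pions in $B$, and equals 1 for $|B|\le1$.

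We consider the correlation as a function of the $k_{ij}$, that is, averaged over
rotations and reflections of the momenta. This is the same as averaging the distribution
of $X$ over $O(3)$. That distribution can therefore be taken $O(3)$ invariant, whatever
the shape of $\rho$. We assume that $\rho$ has finite moments and is scaled by a radius
$R$.

We now expand $\Psi_S$ around $X=0$, following the idea of Fock's expansion for
atoms~\cite{fock}. The two-body case is treated in Ref.~\cite{led}. For $n>2$ such an
expansion contains, in general, unknown coefficients fixed by the boundary condition at
infinity. We show that for identical bosons only $\Psi(0)$ enters the correlation below
order $R^4$.

\paragraph{Invariant solution.}
A function is called invariant if it is unchanged by permutations and by $O(3)$. A
polynomial of degree one cannot be permutation symmetric, since $\sum_i{\bf x}_i=0$. An
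invariant polynomial is even. If it is quadratic, it is a combination of
$\sum_i{\bf x}_i^2$ and $\sum_{i\ne j}{\bf x}_i\cdot{\bf x}_j=-|X|^2$, and so it is not
harmonic. Thus {\it there is no invariant harmonic polynomial of degree 1, 2 or 3}.

It follows that $\Delta h=f$ has a unique invariant solution, homogeneous of degree 2 or
3, for every invariant $f$ of degree 0 or 1 with $|f|\le{\rm const}\cdot U$ on the unit
sphere. Indeed, the operator to be inverted on the sphere has no invariant zero mode.
The solution is bounded and continuous there, because the Coulomb singularities are
integrable against the Green function.

We define $g$ of degree 2 and $h_3$ of degree 3 in this way:
\begin{equation}
 \Delta g=-2\sum_v\hat{\bf r}\cdot\hat{\bf r}',\qquad
 h_2=\frac13\sum_b r_b^2+\sum_{b<b'}r_br_{b'}+g,\qquad \Delta h_3=aUh_2 . \label{gh}
\end{equation}
Here $b,b'$ label pairs. These functions contain neither $\alpha$ nor the momenta. Put
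$S=\sum_br_b/a$, $\lambda=Q_n^2/(12M)$ and
\begin{equation}
 u=1+S+\frac{h_2}{a^2}+\frac{h_3}{a^3}
   -\lambda\Bigl[|X|^2(1+S)-\frac1{6a}\sum_br_b^3\Bigr]. \label{u}
\end{equation}
Direct differentiation gives
\[
 \Delta S=U,\quad \Delta h_2=a^2US,\quad \Delta|X|^2=2d,\quad
 \Delta(|X|^2S)=|X|^2U+(2d+4)S,\quad \Delta r_b^3=24r_b .
\]
Since $2d\lambda=Q_n^2/n$, the function $u$ satisfies Eq.~(\ref{schr}) up to a term
$O(U|X|^3)$.

\paragraph{Estimate of the remainder.}
We use an argument due to Bers~\cite{bers}. {\it Let $f$ be continuous near 0, with
$\Delta f=O(U|X|^{s-1})$ and $s>0$. Then $f=P+O(|X|^s)$, where $P$ is a harmonic
polynomial of degree less than $s$ with the symmetries of $f$. For integer $s$ the
remainder has an extra factor $\ln(1/|X|)$.}

To see this, subtract from the Newton kernel, which is proportional to $|X-Y|^{2-d}$,
its Taylor polynomial in $X$ of degree less than $s$. Integrate the result against
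$\Delta f(Y)$ over a small ball, and call the integral $f_1$.

The region $|Y|<2|X|$ gives $O(|X|^s)$ by scaling. Here we use that the integral of
$|X-Y|^{2-d}/r_b(Y)$ over a bounded region is bounded. After the $d-3$ other coordinates
are integrated out, it is controlled by the three-dimensional
$\int d^3{\bf y}/(|{\bf x}-{\bf y}||{\bf y}|)$. In the region $|Y|>2|X|$ the subtracted
kernel is $O(|X|^l|Y|^{2-d-l})$, with $l$ the least integer $\ge s$. This gives
$O(|X|^s)$, with a logarithm if $l=s$.

Finally, $f-f_1$ is harmonic and has a Taylor expansion. The polynomial $P$ is unique,
so it has the symmetries of $f$.

Now write $\Psi_S=\Psi_0+\Psi_\perp$, where $\Psi_0$ is the $O(3)$ average. Both parts
solve Eq.~(\ref{schr}). The function $f=\Psi_0-\Psi(0)u$ is invariant, vanishes at 0,
and satisfies $\Delta f=O(U|f|)+O(U|X|^3)$. We apply the estimate in turn with
$s=\frac12,\frac32,\frac52,\frac72$ and 4. At each step $P=0$, because $P$ is invariant,
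harmonic, of degree at most 3, and zero at the origin. Hence $f=O(|X|^4\ln|X|)$.

The part $\Psi_\perp$ is permutation symmetric and vanishes at 0. The steps
$s=\frac12,\frac32$ give $P=0$, and the step $s=\frac52$ gives $\Psi_\perp=O(|X|^2)$.

The cross term of $\Psi_0$ and $\Psi_\perp$ vanishes in an $O(3)$ invariant average.
Large $|X|$ is controlled by the polynomial bound on $\Psi$. We keep the terms of $u^2$
up to degree three. Then, {\it to all orders in $\alpha$ and for any shape of the
source},
\begin{align}
 N_n^{core}&=|\Psi(0)|^2\sum_{\nu=0}^nw_{n\nu}\av{V}_\nu+O(R^4\ln R), \label{main}\\
 V&=1+2S+S^2+\frac{2h_2}{a^2}+\frac{2(h_3+aSh_2)}{a^3}
   -\lambda\Bigl[2|X|^2+4|X|^2S-\frac1{3a}\sum_br_b^3\Bigr]. \nonumber
\end{align}
The remainder is understood at fixed momenta. All dependence on the individual $k_{ij}$
is in $|\Psi(0)|^2$, and the size correction depends on the momenta only through $Q_n$.
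This factorization cannot be extended to the next order. Even for free pions, the $R^4$
term is not a function of $Q_n$ alone.

\paragraph{Gaussian source.}
Let $\rho({\bf x})=(2\pi R^2)^{-3/2}\exp(-{\bf x}^2/2R^2)$. Elementary moments give
\begin{equation}
 \av V_\nu=1+\frac{4\nu(\nu-1)+4\sqrt2\,\nu(n-\nu)}{\sqrt\pi}\frac Ra
 -\frac{\nu Q_n^2R^2}{n^2}
 +\frac1{a^2}\Bigl\langle\frac53\sum_br_b^2+4\sum_{b<b'}r_br_{b'}+2g\Bigr\rangle_\nu
 +O(R^3). \label{Vnu}
\end{equation}
For standard Gaussian vectors ${\bf z},{\bf z}'$ with correlation coefficient $\kappa$,
we have~\cite{kibble}
\begin{align*}
 \av{zz'}&=\frac8\pi\,{}_2F_1(-\tfrac12,-\tfrac12;\tfrac32;\kappa^2)
  =\frac2\pi\Bigl[3\sqrt{1-\kappa^2}+(1+2\kappa^2)\frac{\arcsin\kappa}\kappa\Bigr],\\
 \gamma(\kappa)&\equiv\av{\hat{\bf z}\cdot\hat{\bf z}'}=\frac{d\av{zz'}}{d\kappa}
  =\frac2\pi\Bigl[(2-\kappa^{-2})\arcsin\kappa+\frac{\sqrt{1-\kappa^2}}\kappa\Bigr].
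\end{align*}
In particular $\gamma_0=\gamma(\frac12)=2\sqrt3/\pi-2/3$.

It remains to find $\av g_\nu$. Give particle $i$ the variance $R_i^2+\tau$, where
$R_i=R$ or 0. The heat equation and Eq.~(\ref{gh}) give
\[
 \frac{d\av g}{d\tau}=-\sum_v\gamma(\kappa_v),\qquad
 \kappa_v=\frac{R_i^2+\tau}{\sqrt{(R_i^2+R_j^2+2\tau)(R_i^2+R_l^2+2\tau)}} .
\]
The average is symmetric and homogeneous of degree one in the variances. At large $\tau$
it is therefore $-T\gamma_0(\tau+\nu R^2/n)+O(1/\tau)$, and
\begin{equation}
 \av g_\nu=-T\gamma_0\frac{\nu R^2}n
 +\int_0^\infty d\tau\sum_v[\gamma(\kappa_v)-\gamma_0]. \label{gnu}
\end{equation}
The integral is zero for $\nu=n$.

\section{Three-body Coulomb term}

Next we calculate the difference between $\Psi$ and $\Psi^{\rm prod}$ in powers of
$\alpha$, for arbitrary $X$. We use the Dyson series with an adiabatic factor
$e^{-\epsilon t}$, and measure the time in units such that the coupling is $m\alpha=2/a$.
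The limit $\epsilon\to0$ is taken at the end. We use the known fact that its only
divergence is an overall Coulomb phase, whose exponent is of first order in
$\alpha$~\cite{phase}.

A momentum transfer ${\bf q}$ within a pair, a time $t$ earlier, multiplies the plane
wave by $\exp[i{\bf q}\cdot({\bf r}-2{\bf k}t)-itq^2]$. Two transfers within one pair
reproduce the two-body function. Two transfers in disjoint pairs factorize. At a vertex,
the recoil of the common particle gives the extra factor
$\exp[-i\min(t,t')\,{\bf q}\cdot{\bf q}']$. Up to the overall phase, we obtain
\begin{align}
 \Psi&=\Psi^{\rm prod}\exp\Bigl[\sum_v\chi_v+O(\alpha^3)\Bigr], \label{psi2}\\
 \chi_v&=-\frac4{a^2}\int_0^\infty\!dt\int_0^\infty\!dt'\,e^{-\epsilon(t+t')}
 \Bigl[J\bigl(it,it',\tfrac i2\min(t,t')\bigr)-J(it,it',0)\Bigr]. \label{chi}
\end{align}
With ${\bf y}={\bf r}-2{\bf k}t$, ${\bf y}'={\bf r}'-2{\bf k}'t'$ and $D=AB-C^2$,
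\begin{align}
 J(A_0,B_0,C)&=\int\frac{d^3{\bf q}\,d^3{\bf q}'}{(2\pi)^6}\frac{(4\pi)^2}{q^2q'^2}
 e^{i{\bf q}\cdot{\bf y}+i{\bf q}'\cdot{\bf y}'-A_0q^2-B_0q'^2-2C{\bf q}\cdot{\bf q}'}
 \nonumber\\
 &=\frac1{4\pi}\int_{A_0}^\infty\!dA\int_{B_0}^\infty\!dB\,D^{-3/2}
 \exp\Bigl[-\frac{B{\bf y}^2+A{\bf y}'^2-2C{\bf y}\cdot{\bf y}'}{4D}\Bigr]. \label{J}
\end{align}
The second line follows from $e^{-A_0q^2}/q^2=\int_{A_0}^\infty e^{-Aq^2}dA$.

At order $\alpha^2$, the correction to Eq.~(\ref{qo}) consists of the averages
$\av{e^{i\sum_m{\bf s}_m\cdot{\bf x}_m}\chi_v}_\nu$. Here
${\bf s}_m={\bf k}_m-{\bf k}_{\sigma(m)}$ for a permutation $\sigma$. For the Gaussian
source they can be taken in the first line of Eq.~(\ref{J}). The result is
$e^{-\sum_mR_m^2{\bf s}_m^2/2}$ times Eq.~(\ref{chi}), with the following replacements
in both terms:
\begin{gather}
 {\bf r}\to i(R_i^2{\bf s}_i-R_j^2{\bf s}_j),\qquad
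 {\bf r}'\to i(R_i^2{\bf s}_i-R_l^2{\bf s}_l), \nonumber\\
 (A_0,B_0,C)\to(A_0,B_0,C)+\tfrac12(R_i^2+R_j^2,\;R_i^2+R_l^2,\;R_i^2). \label{allR}
\end{gather}
This gives the $n\pi^-$BEC through order $\alpha^2$ with no restriction on $Q_nR$.

\paragraph{Value at the origin.}
Put $X=0$, and take the $A$ and $B$ contours along the imaginary axis, so that
$(A,B,C)\to i(A,B,C)$. This gives a factor $1/i$. For $t>t'$ we change variables by
\[
 t=s,\qquad t'=\frac s\omega,\qquad A=\frac{se^{y}}x,\qquad B=\frac{se^{-y}}{x\omega^2}.
\]
The ranges are $0<x<1$, $|y|<\ell\equiv\ln(1/x)$ and $1<\omega<e^{\ell-y}$. In the first
term of Eq.~(\ref{chi}), $C=s/(2\omega)$, and the exponential in Eq.~(\ref{J}) becomes
$e^{isZ}$. We have
\[
 \frac{dt\,dt'\,dA\,dB}{D^{3/2}}=\frac{2\,ds\,dx\,dy\,d\omega/\omega}{(1-x^2/4)^{3/2}},
 \qquad Z=\frac{2kk'x\,[\cosh(y-y_0)-cx]}{1-x^2/4},
\]
where $c=\frac12\cos\theta$ and $e^{y_0}=k/k'$. In the second term, $x^2/4$ and $c$ are
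replaced by zero, and we call the corresponding value $Z_0$.

The $s$ integral is $1/[\epsilon(1+1/\omega)-iZ]$. The difference of the two terms is
bounded by ${\rm const}\cdot x/Z_0$, uniformly in $\epsilon$. This bound is integrable,
so we may put $\epsilon=0$. The $\omega$ integral gives $\ell-y$, and the region $t<t'$
gives $\ell+y$. Hence $\chi_v(0)=-\eta\eta'I$, with
\begin{equation}
 I=\frac2\pi\int_0^1\frac{dx}x\,\ell\int_{-\ell}^{\ell}dy
 \left[\frac{(1-x^2/4)^{-1/2}}{\cosh(y-y_0)-cx}-\frac1{\cosh(y-y_0)}\right]. \label{I2}
\end{equation}
The $y$ integral is elementary in the variable $e^{y}$. With $\beta=k/k'+k'/k$,
\begin{equation}
 I=\frac4\pi\int_0^1\frac{dx}x\ln\frac1x
 \left[\frac{\phi(c)}{\sqrt{(1-x^2/4)(1-c^2x^2)}}-\phi(0)\right],\quad
 \cot\phi(c)=\frac{x(\beta-c-cx^2)}{(1-x^2)\sqrt{1-c^2x^2}}, \label{I1}
\end{equation}
where $0<\phi<\pi$. Equation (\ref{I2}) shows that $I>0$ for $\theta\le90^\circ$.

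\paragraph{Third order.}
At order $\alpha^j$ we use the same parameters, one time and one $A$ for each transfer.
Each $A$ contour gives a factor $i$, and the momentum integrals give $i^{-3j/2}$. The
integral over the common scale $s$ of all parameters is
$\int ds\,s^{j/2-1}e^{-(\epsilon L-iZ)s}$. Here $sL>0$ is the sum of the times, and
$Z\ge0$ is a quadratic form in the momenta. The term of order $j$ in $\Psi(0)$ is thus
\[
 (-i/a)^jf_j(i\epsilon),\qquad f_j(z)=\int d\mu\,(Z+zL)^{-j/2},
\]
where $d\mu$ is a positive measure on the ratios of the parameters.

The function $f_j$ is analytic for ${\rm Re}\,z>0$ and real for $z>0$. For
${\rm Re}\,z\ge0$ it is bounded by $|z|^{-j/2}\int d\mu\,L^{-j/2}$. The last integral is
a coefficient of the imaginary-time Coulomb series at zero momentum, and is finite.

The term of order $j$ in $\ln\Psi(0)$ is $(-i/a)^jg_j(i\epsilon)$. Since $g_j$ is a real
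polynomial in the $f$'s, it has the same properties. For $j\ge2$, $g_j(i\epsilon)$ has a
finite limit, and $g_j(-i\epsilon)$ is its complex conjugate. By the
Phragm\'en-Lindel\"of theorem, $g_j$ is bounded near $z=0$ in the half-plane. The limits
of a bounded analytic function along the two sides of an angle are equal~\cite{titch},
so the limit is real.

The odd orders $j\ge3$ therefore change only the phase of $\Psi(0)$. The same holds for
each pair separately. From Eqs.~(\ref{defG}) and (\ref{psi2}) we obtain
\begin{equation}
 \ln{\cal G}_n=-2\sum_v\eta_{ij}\eta_{il}\,I(k_{ij}/k_{il},\theta)+O(\alpha^4).
 \label{lnG}
\end{equation}

\section{Analysis of $3\pi^-$ and $4\pi^-$BEC}

We compare these formulas with the previous ones for a chaotic Gaussian core, $p=1$. The
Coulomb correction is $K_n=N_n^{core}/N_n^{core}|_{\alpha=0}$, and the GRS formula
replaces it by $\prod_{i<j}K_2(k_{ij})$.

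The moments needed in Eq.~(\ref{main}) are
\[
 \av r=\frac{4R}{\sqrt\pi},\quad \av{r^2}=6R^2,\quad \av{r^3}=8R^2\av r,\quad
 \av{|X|^2}=dR^2,\quad \av{|X|^2r}=(d+1)R^2\av r .
\]
At a vertex $\av{rr'}=(6\sqrt3/\pi+2)R^2$, while disjoint pairs are independent. The
denominator of $K_n$ is $n!\,[1-Q_n^2R^2/n+O(R^4)]$. We find
\begin{equation}
 K_n=|\Psi(0)|^2\left[1+\frac{8M}{\sqrt\pi}\frac Ra+b_n\frac{R^2}{a^2}
 -\frac{4Q_n^2R^3}{9\sqrt\pi\,a}+c_n\frac{R^3}{a^3}\right]+O(R^4\ln R), \label{Kn}
\end{equation}
where
\[
 b_n=10M+\frac{32}\pi M(M-1)+T\delta,\qquad
 \delta=\frac{4(\av{rr'}-\av r^2)}{R^2}-2\gamma_0
 =\frac{28}3+\frac{20\sqrt3-64}\pi=-0.0119 .
\]
The constant $c_n=2\av{h_3+aSh_2}/R^3$ depends only on $n$.

Now multiply Eq.~(\ref{Kn}) for $n=2$ over all pairs. The terms in $R/a$ and $Q_n^2R^3/a$
are reproduced exactly, since $Q_n^2$ is a sum over pairs. The term in $R^2/a^2$ is
reproduced except for $T\delta$. Therefore, to all orders in $\alpha$,
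\begin{equation}
 K_n={\cal G}_n\prod_{i<j}K_2(k_{ij})
 \left[1+T\delta\,\frac{R^2}{a^2}+c_n'\frac{R^3}{a^3}+O(R^4\ln R)\right], \label{grs}
\end{equation}
with another pure number $c_n'$. The coefficient $T\delta$ is $-0.036$ for $n=3$ and
$-0.143$ for $n=4$. At $R=10$ fm, $(R/a)^2=6.7\times10^{-4}$, so this term is below
$10^{-4}$.

The omitted $R^4$ term in Eq.~(\ref{grs}) starts at order $\alpha^2$. Indeed, by
Eqs.~(\ref{prod}) and (\ref{psi2}), the part of degree $l$ in $\Psi/\Psi(0)$ is $i^l$
times a real function at order $\alpha^0$. At order $\alpha$ it is $i^{l+1}$ times a real
function. Only odd powers of $R$ then occur in $|\Psi_S/\Psi(0)|^2$ at order $\alpha$.

The wave function (\ref{prod}) can be tested in the same way. We use
$F=1+\eta\xi+(i\eta+\eta^2)\xi^2/4+\cdots$. The averaged real part of degree two in
$\Psi_S^{\rm prod}/\Psi^{\rm prod}(0)$ is that of $u$, with $\av g=-T\gamma_0R^2$
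replaced by $R^2\sum_v\cos\theta$. Hence
\begin{equation}
 N_n^{core}={\cal G}_n\,N_n^{\rm prod}
 \left[1-\frac{2R^2}{a^2}\sum_v(\gamma_0+\cos\theta)+O(R^3)\right]. \label{cmp}
\end{equation}
For an equilateral triplet the coefficient of $R^2/a^2$ is $-5.6$. At this order, the
size dependence of the GRS formula is much more accurate than that of the asymptotic wave
function. Both of them miss ${\cal G}_n$.

Finally we evaluate ${\cal G}_n$ for equal $k_{ij}$, that is, for the regular triangle
and tetrahedron. Then $y_0=0$ and $c=1/4$. Expanding Eq.~(\ref{I2}) and integrating first
over $x$, we get
\[
 I=\frac4\pi\sum_{m+j>0}\binom{2m}m\frac{t_{j,2m+j}}{16^m4^j},\qquad
 t_{j,N}=\frac1{N^2}\int_0^\infty\frac{(1+Ny)e^{-Ny}}{\cosh^{j+1}y}\,dy\le\frac2{N^3}.
\]
With Catalan's constant $G=0.915966$, the terms with $N\le3$ are
\begin{gather*}
 t_{1,1}=2G-1,\qquad t_{0,2}=\tfrac32-\tfrac\pi8-G,\qquad
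 t_{2,2}=\tfrac32G-\tfrac{5\pi}{16}-\tfrac14,\\
 t_{1,3}=\tfrac{17}9-2G,\qquad t_{3,3}=\tfrac53G-\tfrac\pi2+\tfrac5{54}.
\end{gather*}
They contribute 0.24332 to the sum. The other terms are positive, and their total is at
most $\frac1{32}\bigl(\frac8{3\sqrt3}-\frac{95}{64}\bigr)<0.0018$. Thus
$I=0.311\pm0.002$. With $\eta^2=M(m\alpha)^2/Q_n^2$ and $m\alpha=1.0185$ MeV,
Eq.~(\ref{lnG}) gives
\begin{equation}
 \ln{\cal G}_3\simeq-\frac{5.8\ {\rm MeV}^2}{Q_3^2},\qquad
 \ln{\cal G}_4\simeq-\frac{46\ {\rm MeV}^2}{Q_4^2}. \label{num}
\end{equation}
Some values are listed in Table~\ref{tab}. The value at $Q_3=50$ MeV is consistent with
Ref.~\cite{gang22}, where the Riverside formula is found to hold within 1\% for
$Q_3\gtrsim50$ MeV.

\begin{table}[htb]
\centering
\begin{tabular}{l|ccc|ccc}\hline
 &\multicolumn{3}{c|}{$Q_3$ (MeV)}&\multicolumn{3}{c}{$Q_4$ (MeV)}\\
 &20&30&50&30&40&60\\ \hline
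 present work, Eq.~(\ref{num})&0.986&0.994&0.998&0.950&0.971&0.987\\
 Refs.~\cite{bms,bms2,alt,gang15}&1&1&1&1&1&1\\ \hline
\end{tabular}
\caption{The factor ${\cal G}_n$ for equal relative momenta.}\label{tab}
\end{table}

Equation (\ref{lnG}) also holds for charges $e_i=\pm1$, with a factor $e_je_l$ at each
vertex. For equal $k_{ij}$ the number $T$ is then replaced by
$\frac12(n-2)[(\sum_ie_i)^2-n]$. This is 12 for $\pi^-\pi^-\pi^-\pi^-$, $-4$ for
$\pi^-\pi^-\pi^+\pi^+$, and zero for $\pi^-\pi^-\pi^-\pi^+$. Mixed-charge quadruplets are
used in Ref.~\cite{alice} to check the Coulomb correction. In this configuration, those
of the last type have no three-body term of order $\alpha^2$ at the origin.

\section{Concluding remarks}

We have derived the formula for $n\pi^-$BEC with the parameters $f_c$, $p$ and $R$ from
the exact Coulomb problem. Its dependence on the source, Eq.~(\ref{main}), holds to all
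orders in $\alpha$ through order $R^3$. For larger $Q_nR$, Eqs.~(\ref{psi2})--(\ref{allR})
give the result through order $\alpha^2$. No factor $3/2$ appears, so the same radius
describes all $n$.

For a chaotic Gaussian source at small $Q_nR$, the GRS formula should be replaced by
\[
 K_n\simeq{\cal G}_n\prod_{i<j}K_2(k_{ij}).
\]
The finite size of the source does not reduce the genuine three-body effect at order $R$,
and hardly changes it at order $R^2$. For equal relative momenta, the effect has the sign
of the suppression reported in Ref.~\cite{alice}. It is eight times larger in
$\ln{\cal G}_4$ than in $\ln{\cal G}_3$ at the same $Q_n$. It should be included before a
coherent fraction is extracted.

The constants in the remainders and the number $c_n'$ have not been evaluated, and no fit
to data has been made. The fraction of the observed suppression due to ${\cal G}_n$ can
be found only by averaging over the measured bins with a realistic source.

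\begin{thebibliography}{99}
\bibitem{alice} ALICE Collaboration, Phys. Rev. C {\bf 93}, 054908 (2016).
\bibitem{lhcb} LHCb Collaboration, arXiv:2506.03072.
\bibitem{bms} M. Biyajima, T. Mizoguchi and N. Suzuki, hep-ph/0510014.
\bibitem{bms2} M. Biyajima, T. Mizoguchi and N. Suzuki, hep-ph/0512275.
\bibitem{bbk} M. Brauner, J. S. Briggs and H. Klar, J. Phys. B {\bf 22}, 2265 (1989).
\bibitem{alt} E. O. Alt, T. Cs\"org\H{o}, B. L\"orstad and J. Schmidt-S\o rensen,
 Phys. Lett. B {\bf 458}, 407 (1999); Eur. Phys. J. C {\bf 13}, 663 (2000).
\bibitem{liu} Y. M. Liu et al., Phys. Rev. C {\bf 34}, 1667 (1986).
\bibitem{gang15} D. Gangadharan, arXiv:1502.02121.
\bibitem{ppp} A. Kievsky et al., arXiv:2310.10428; E. Garrido et al., arXiv:2505.22190.
\bibitem{gang22} D. Gangadharan, arXiv:2203.13881.
\bibitem{qo} M. Biyajima et al., Prog. Theor. Phys. {\bf 84}, 931 (1990);
 T. Cs\"org\H{o} et al., hep-ph/9812422. For two charged pions see S. V. Akkelin,
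 R. Lednick\'y and Yu. M. Sinyukov, Phys. Rev. C {\bf 65}, 064904 (2002).
\bibitem{fock} V. A. Fock, Izv. Akad. Nauk SSSR Ser. Fiz. {\bf 18}, 161 (1954);
 T. Kato, Commun. Pure Appl. Math. {\bf 10}, 151 (1957); S. Fournais,
 M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. \O. S\o rensen,
 Commun. Math. Phys. {\bf 255}, 183 (2005).
\bibitem{led} R. Lednick\'y, Phys. Part. Nucl. {\bf 40}, 307 (2009).
\bibitem{bers} L. Bers, Commun. Pure Appl. Math. {\bf 8}, 473 (1955).
\bibitem{kibble} W. F. Kibble, Sankhy\=a {\bf 5}, 137 (1941).
\bibitem{phase} J. D. Dollard, J. Math. Phys. {\bf 5}, 729 (1964);
 S. Weinberg, Phys. Rev. {\bf 140}, B516 (1965).
\bibitem{titch} E. C. Titchmarsh, {\it The Theory of Functions}, 2nd ed.
 (Oxford, 1939), Sec. 5.6.
\end{thebibliography}

\end{document}
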